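\documentclass[11pt,a4paper]{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plain]{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\heis}{\mathbb{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\arcsinh}{arcsinh}

\title{\large\bfseries ISOPERIMETRIC CONES AND ENTIRE CONSTANT MEAN CURVATURE SURFACES IN THE SUB-LORENTZIAN HEISENBERG GROUP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
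Borza, Pinamonti and Zoghlami classified the boost-symmetric constant mean curvature surfaces of the sub-Lorentzian Heisenberg group, and conjectured that a family $S_{(C,0)}$ among them solves the isoperimetric problem. We prove this for cones confined to a vertical hyperbolic cylinder. With no assumption of symmetry or regularity, the cones that maximise area under bounded volume-preserving perturbations are exactly those cut out by dilates of the surfaces $S_{(C,0)}$. The choice of constraint matters: under the aperture and time-separation constraints, area is unbounded. We also prove a sharp isoperimetric inequality for achronal surfaces in the future of a point. Finally, we classify all entire achronal $C^2$ spacelike surfaces of constant mean curvature, determine the stable ones, and deduce a Bernstein theorem.
\end{abstract}

\noindent\textbf{\textit{Keywords---}} Sub-Lorentzian Heisenberg group, isoperimetric inequality, constant mean curvature, Bernstein problem

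\noindent\textbf{\textit{MSC (2020)---}} 53C50, 53C17, 53A10, 49Q20

{\small\tableofcontents}

\section{Introduction}

Putting a Lorentzian metric on the contact planes of the Heisenberg group $\heis$ gives the basic model of sub-Lorentzian geometry. As in Minkowski space, a spacelike surface in $\heis$ loses area when it is tilted towards null directions. The isoperimetric problem therefore asks for the \emph{largest} area of an achronal surface whose cone from a fixed pole has a given volume.

In the sub-Riemannian Heisenberg group, Pansu's isoperimetric conjecture was proved for $C^2$ sets by Ritor\'e and Rosales \cite{RR}. Danielli--Garofalo--Nhieu \cite{DGN} and Ritor\'e \cite{Rit} treated classes of sets confined to a vertical cylinder, and a proof of the full conjecture appears in the recent preprint \cite{CKL}. Constant mean curvature surfaces there are ruled by lifts of circles or lines \cite{CHMY,RR}, and their local structure is described in \cite{CL}. Stable entire minimal intrinsic graphs of class $C^2$ are vertical planes \cite{BSV}. So are all complete stable $C^2$ surfaces with constant mean curvature and no characteristic points \cite{Ros}.

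On the Lorentzian side, sharp isoperimetric inequalities are due to Bahn and Ehrlich \cite{BE}, who control the aperture of the cone, and to Cavalletti and Mondino \cite{CM}, who control the time separation from the pole; see also \cite{LP}. Treibergs \cite{Tre} showed that Minkowski space contains an infinite-dimensional family of entire spacelike hypersurfaces of constant mean curvature.

The sub-Lorentzian problem was posed by Borza, Pinamonti and Zoghlami \cite{BPZ}. They showed that smooth maximisers have constant mean curvature, and classified the boost-symmetric surfaces with this property. They conjectured that, up to isometries and dilations, maximisers belong to the family
\begin{equation}\label{eq:SC}
S_{(C,0)}=\bigl\{x>0,\ \ x^2-y^2=1+C^2+2C\cosh t,\ \ z=\tfrac12(t+C\sinh t),\ \ t\in\R\bigr\},\qquad C>0.
\end{equation}
To our knowledge, no maximising property of these surfaces, and no sub-Lorentzian isoperimetric inequality, has been proved so far.

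The problem needs a constraint besides the volume, and the conjecture does not specify one. The two discussed in \cite{BPZ} are those of \cite{BE} and \cite{CM}. In Section~\ref{sec:geometry} we extend the horizontal area to all achronal boundaries, and we show that under these two constraints the supremum is infinite, even if both are imposed (Proposition~\ref{prop:illposed}). Read in that way, the conjecture fails, as there are no maximisers.

In Section~\ref{sec:iso} we instead confine the cones to the vertical cylinder $\{x^2-y^2<1\}$, in analogy with \cite{DGN,Rit}. The competitors are all the achronal hypersurfaces in the closed cylinder that meet every timelike geodesic from the pole $e$. The candidates have infinite area, so maximality refers to bounded perturbations that preserve volume. In this formulation the conjecture is true. Our main result, Theorem~\ref{thm:main}, states that \emph{apart from the full cylinder, the isoperimetric cones are exactly those cut out by suitable dilates of the surfaces \eqref{eq:SC}, one for each $C>0$}. Boost symmetry and smoothness are part of the conclusion.

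The proof uses an inequality that holds without any confinement. Let $\Sigma\subseteq I^+(e)$ be a compact achronal spacelike surface, let $\Omega=I^+(e)\cap I^-(\Sigma)$, and let $\pi(x,y,z)=(x,y)$. Theorem~\ref{thm:sharp} gives
\[
A(\Sigma)^2\le4\lambda_*\,\mathcal L^3(\Omega)\,\mathcal L^2(\pi(\Omega)),
\]
where $\lambda_*\approx1.209$ is the only solution greater than $1$ of
\begin{equation}\label{eq:lambda}
(\lambda-1)^2e^{(2+\sqrt2)\lambda}=1+\sqrt2\,\lambda .
\end{equation}
The constant is optimal. It is approached by long pieces of $S_{(C_*,0)}$, where $C_*=(1+\sqrt2\lambda_*)^{1/2}\approx1.646$.

In Section~\ref{sec:entire} we remove the symmetry assumption from the classification of \cite{BPZ}, for surfaces that are \emph{entire}: spacelike, achronal, $C^2$, closed in $\heis$ and without boundary. The curvature can be normalised to $k=0$ or $k=1$. In the second case the surface is $p(s)*(\cosh t,\sinh t,t/2)$ for a curve $p$ of centres, and stability is decided by the sign of the contact form $\alpha$ on $\dot p$. Table~\ref{tab} summarises the results.

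\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
& Entire surfaces & Stable & Maximising\\
\hline
$k=0$ & two functions subject to \eqref{eq:adm0} & iff a vertical plane & iff a vertical plane\\
\hline
$k=1$ & a curve $p$ subject to \eqref{eq:adm1}, \eqref{eq:complete} & iff $\alpha(\dot p)\ge0$ & if \eqref{eq:twopoint} holds\\
\hline
\end{tabular}
\caption{Entire surfaces of constant mean curvature.}\label{tab}
\end{table}

In particular, each complete surface $S_{(C,0)}$ maximises area under bounded volume-preserving perturbations in all of $\heis$. So does an infinite-dimensional family of other surfaces, which shows that some global constraint is needed to single out \eqref{eq:SC}. The last entry of the table is only a sufficient condition. We do not determine which of the remaining stable surfaces are maximising.

\section{Sub-Lorentzian geometry and achronal boundaries}\label{sec:geometry}

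\subsection{The sub-Lorentzian Heisenberg group}

We use the conventions of \cite[Section~2]{BPZ}; see also \cite{SS} for the facts recalled here. The group $\heis$ is $\R^3$, with identity $e=0$ and product
\[
(x,y,z)*(x',y',z')=\bigl(x+x',\,y+y',\,z+z'+\tfrac12(xy'-x'y)\bigr).
\]
The fields $X=\partial_x-\frac y2\partial_z$ and $Y=\partial_y+\frac x2\partial_z$ span the kernel of $\alpha=dz-\frac12(x\,dy-y\,dx)$, and $[X,Y]=\partial_z$. They are orthonormal, with $X$ future-directed timelike. We put $N_\pm=X\pm Y$, and write $|\cdot|$ for Lebesgue measure in any dimension. The chronological future of $p$ is $I^+(p)=p*I^+(e)$, where
\begin{equation}\label{eq:future}
I^+(e)=\{x>0,\ 4|z|<x^2-y^2\},
\end{equation}
and the causal future $J^+(p)$ is its closure. The isometry group is generated by the left translations, the boosts $B_u(x,y,z)=(x\cosh u+y\sinh u,\,x\sinh u+y\cosh u,\,z)$, the map $(x,-y,-z)$ and the time inversion $(-x,-y,z)$ \cite[Theorem~2.1]{BPZ}. The dilation $\delta_R(x,y,z)=(Rx,Ry,R^2z)$ multiplies areas by $R^3$ and volumes by $R^4$.

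A point of a surface is \emph{characteristic} if the tangent plane there is horizontal. The surface is \emph{spacelike} if its horizontal tangent line is spacelike at all other points. At those points its horizontal unit tangent and normal are
\begin{equation}\label{eq:Tnu}
T=\tfrac12(e^\phi N_+-e^{-\phi}N_-)=\sinh\phi\,X+\cosh\phi\,Y,\qquad
\nu=\tfrac12(e^\phi N_++e^{-\phi}N_-)
\end{equation}
for some function $\phi$. The area $A$ is the integral of $d\sigma=|\iota_\nu(dx\wedge dy\wedge dz)|$. The horizontal mean curvature of \cite{BPZ} is $H=-T\phi$, and we work with $k=T\phi$.

On the wedge $\{x>|y|\}$ we use coordinates $(\rho,\zeta,u)$, where $x=\sqrt\rho\cosh u$, $y=\sqrt\rho\sinh u$ and $\zeta=4z$. Boosts translate $u$, and $I^+(e)=\{|\zeta|<\rho\}$. We have $dx\,dy=\frac12d\rho\,du$, $dx\,dy\,dz=\frac18d\rho\,d\zeta\,du$ and
\begin{equation}\label{eq:Npm}
e^{\pm u}N_\pm=2\sqrt\rho\,V_\pm,\qquad V_\pm=\partial_\rho\pm\Bigl(\partial_\zeta+\frac1{2\rho}\partial_u\Bigr).
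\end{equation}
Hence $\partial_\rho$ is future-directed timelike, and $\rho\pm\zeta$ and $\rho e^{\pm2u}$ are non-decreasing along future-directed causal curves. The set $I^+(e)$ is foliated by the timelike geodesic rays from $e$,
\begin{equation}\label{eq:geodesics}
\rho=\frac{2(\cosh w\tau-1)}{w^2},\qquad \zeta=\frac{2(\sinh w\tau-w\tau)}{w^2},\qquad u=\beta+\frac{w\tau}2,\qquad(\beta,w)\in\R^2,
\end{equation}
with the obvious limit at $w=0$. Here $\tau>0$ is the time separation from $e$, and $\partial_\tau$ is the horizontal unit normal of its level sets. For $\Sigma\subseteq I^+(e)$, we write $C(\Sigma)$ for the union of the geodesic segments from $e$ to $\Sigma$.

\subsection{The area of an achronal boundary}

A \emph{past set} is an open set $E\subseteq\heis$ with $I^-(E)\subseteq E$. Its boundary is achronal. It also contains $J^-(E)$, because $I^+(q)$ meets $E$ whenever $J^+(q)$ does.

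\begin{lemma}\label{lem:subgraph}
Let $(r,\omega)\in(r_0,r_1)\times\R^2$ be coordinates on an open subset of $\heis$, with $\partial_r$ future-directed timelike. In this subset, a past set $E$ has the form $\{r<f(\omega)\}$, where $f\colon\R^2\to[r_0,r_1]$ is continuous.
\end{lemma}

\begin{proof}
Clearly $E$ is an open subgraph. A point of $\{r>f\}$ lies in $I^+(q)$ for some $q\notin E$, and $I^+(q)$ is open and disjoint from $E$. So $\{r>f\}$ is open too.
\end{proof}

The integral curves of $N_\pm$ are lines. Lebesgue measure is the product of the parameter along them and a measure on the set of lines. A past set $E$ meets each line in an initial segment. By Fubini's theorem, the distribution
\[
\mu^E_\pm=-N_\pm\one_E
\]
is a non-negative Radon measure. It is the image of the measure on lines under the map sending a line to the point where it leaves $E$, when there is one. If $E\subseteq E'$, a line that leaves $E$ at a point of $\partial E'$ also leaves $E'$ there. Thus
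\begin{equation}\label{eq:nested}
E\subseteq E'\quad\Longrightarrow\quad\mu_\pm^E\le\mu_\pm^{E'}\ \text{ on }\partial E\cap\partial E'.
\end{equation}

For non-negative Radon measures $\mu,\mu'$, let $\sqrt{\mu\mu'}$ be the measure whose density, with respect to any measure dominating both, is the geometric mean of their densities. For every positive continuous function $\beta$,
\begin{equation}\label{eq:amgm}
2\sqrt{\mu\mu'}\le\beta\mu+\beta^{-1}\mu',\qquad\text{with equality if and only if }\beta\mu=\beta^{-1}\mu'.
\end{equation}

\begin{definition}
The \emph{area measure} of a past set $E$ is $\sigma_E=\sqrt{\mu_+^E\mu_-^E}$.
\end{definition}

This extends the smooth notion. Suppose that locally $E=\{F<0\}$, where $F$ is $C^1$ and $N_\pm F>0$. Then $\mu^E_\pm=|\nabla F|^{-1}N_\pm F\,\mathcal H^2$ on $\partial E$, in Euclidean notation. The equation $TF=0$ gives $e^{\pm\phi}N_\pm F=\nu F$, so
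\begin{equation}\label{eq:smooth}
e^{\phi}\mu_+^E=e^{-\phi}\mu_-^E=\sigma_E=d\sigma .
\end{equation}

\begin{definition}
A \emph{cone} is a non-empty set $\Omega=E\cap I^+(e)$, where $E$ is a past set. Its \emph{lid} is $\partial\Omega\cap I^+(e)$, and its \emph{area} is $A(\Omega)=\sigma_E(I^+(e))$.
\end{definition}

Every cone contains all points of $I^+(e)$ close to $e$. Finite unions and intersections of cones are therefore cones. If $\rho$ is bounded on $\Omega$, each ray \eqref{eq:geodesics} crosses the lid $\Sigma$ exactly once, so $\Omega=C(\Sigma)\setminus(\Sigma\cup\{e\})$. Its volume is then the cone volume used in \cite{BPZ}. Conversely, an achronal set $\Sigma\subseteq I^+(e)$ meeting every ray is the lid of $I^+(e)\cap I^-(\Sigma)$.

The next lemma is analogous to the description of intrinsic Lipschitz graphs by a balance law \cite{BCS}.

\begin{lemma}\label{lem:profile}
Let $\Omega$ be a cone on which $\rho$ is bounded. Then $\Omega=\{|\zeta|<\rho<f(\zeta,u)\}$ for a positive continuous function $f\ge|\zeta|$, called its \emph{profile}. The distribution $\cB f=\partial_\zeta f+\frac12\partial_u\log f$ is a function with $|\cB f|\le1$, and
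\[
A(\Omega)=\frac14\iint\sqrt{f\bigl(1-(\cB f)^2\bigr)}\,d\zeta\,du,\qquad|\Omega|=\frac18\iint(f-|\zeta|)\,d\zeta\,du .
\]
Any two profiles satisfy $\cB f=\cB\tilde f$ almost everywhere on $\{f=\tilde f\}$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:subgraph} on the wedge to the past set $E=I^-(\Omega)\cup(\heis\setminus J^+(e))$. This gives $f$, which is positive because $e\in E$. Test $-V_\pm\one_E$ against a function of $(\zeta,u)$ times a cut-off in $\rho$ equal to $1$ near the graph. By \eqref{eq:Npm}, we obtain
\[
e^{\pm u}\mu^E_\pm=\tfrac14\sqrt f\,(1\mp\cB f)\,d\zeta\,du
\]
on the graph of $f$. Both measures are non-negative, so $|\cB f|\le1$.

If $f\le\tilde f$, then \eqref{eq:nested} gives $1\mp\cB f\le1\mp\cB\tilde f$ almost everywhere on $\{f=\tilde f\}$, so $\cB f=\cB\tilde f$ there. For a general pair, compare both profiles with their maximum. The same argument for $\heis\setminus J^+(e)\subseteq E$, away from $\zeta=0$, gives $|\cB f|=1$ almost everywhere on $\{f=|\zeta|\}$. The part of the graph outside $I^+(e)$ thus carries no area, and the formulae follow.
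\end{proof}

\subsection{The aperture and time-separation constraints}

In analogy with \cite{BE}, the \emph{aperture} of $\Sigma\subseteq I^+(e)$ is the area of its projection to $\{\tau=1\}$ along the rays \eqref{eq:geodesics}.

\begin{proposition}\label{prop:illposed}
Let $v,\tau_0,\omega_0>0$. There are smooth, compact, connected, achronal spacelike surfaces $\Sigma\subseteq\{\tau\ge\tau_0\}$ with $|C(\Sigma)|=v$, aperture at most $\omega_0$, and arbitrarily large area.
\end{proposition}

\begin{proof}
Differentiating \eqref{eq:geodesics}, the volume element is $J\,d\tau\,d\beta\,dw$, where
\[
J(\tau,w)=w^{-4}j(w\tau),\qquad j(r)=r\sinh r-2\cosh r+2 .
\]
The area element of a level set of $\tau$ is therefore $J\,d\beta\,dw$. These level sets are spacelike, and they are achronal by the reverse triangle inequality. Put $\tau_1=\max\{2,\tau_0\}$ and
\[
\Sigma_n=\{\tau=\tau_1,\ n\le w\le n+1,\ 0\le\beta\le\beta_n\},
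\]
with $\beta_n$ chosen so that $|C(\Sigma_n)|=v$. Since $j(r)\sim re^r/2$, as $w\to+\infty$ we have
\[
\int_0^{\tau_1}J(\tau,w)\,d\tau\sim w^{-1}J(\tau_1,w),\qquad J(1,w)=O(e^{-w})J(\tau_1,w).
\]
Hence $A(\Sigma_n)\sim nv$, while the aperture is $O(ne^{-n})$.
\end{proof}

\section{The isoperimetric problem}\label{sec:iso}

\subsection{Cones in a vertical cylinder}

Let $\cZ=I^+(e)\cap\{x^2-y^2<1\}$; other radii reduce to this one by dilation. We regard the profile of a cone $\Omega\subseteq\cZ$ as a function on the strip $[-1,1]\times\R$, where $|\zeta|\le f\le1$. Double integrals are over this strip unless indicated otherwise. If $\varphi$ is a smooth positive function on the strip with $|\cB\varphi|<1$, then $\cZ\cap\{\rho<\varphi\}$ is a cone, because $V_\pm(\rho-\varphi)>0$ on the graph.

A cone $\tilde\Omega\subseteq\cZ$ is a \emph{bounded perturbation} of $\Omega$ if $\tilde\Omega\triangle\Omega$ is bounded in $\R^3$. The differences $A(\tilde\Omega)-A(\Omega)$ and $|\tilde\Omega|-|\Omega|$ are then computed inside any large ball. Since $\rho e^{2|u|}=(x+|y|)^2$, the two profiles agree outside a set $\{|\zeta|\le Me^{-2|u|}\}$, which has finite measure. So these differences are the integrals of the differences of the integrands in Lemma~\ref{lem:profile}.

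\begin{definition}
A cone $\Omega\subseteq\cZ$ is \emph{isoperimetric} if $A(\tilde\Omega)-A(\Omega)\le0$ for every bounded perturbation $\tilde\Omega\subseteq\cZ$ with $|\tilde\Omega|-|\Omega|=0$.
\end{definition}

We now describe the candidates. For $C\ge0$, let $t_C>0$ be the unique solution of $2t=1+C^2+2Ce^{-t}$, and define $R=R_C>0$ by
\begin{equation}\label{eq:R}
R^{-2}=2t_C+2C\sinh t_C=1+C^2+2C\cosh t_C .
\end{equation}
Define functions $h=h_C$ and $\ell$ of $\zeta\in[-1,1]$ by
\[
\zeta=2R^2(t+C\sinh t),\qquad h=R^2(1+C^2+2C\cosh t),\qquad\ell=R(1+C\cosh t),\qquad|t|\le t_C .
\]
Then $|\zeta|<h\le1$ on $(-1,1)$, and $h<1$ there if $C>0$. Moreover $\ell h'=RC\sinh t$, which gives
\begin{equation}\label{eq:ode}
\ell^2(1-h'^2)=h,\qquad\frac1{2\ell}+(\ell h')'=\frac1{2R}.
\end{equation}
In particular $|h'|<1$, so $h_C$ is the profile of a cone $\Omega_C\subseteq\cZ$. Its lid is $\delta_R(S_{(C,0)})\cap I^+(e)$, and $\Omega_0=\cZ$. Let $a(C)$ and $v(C)$ be its area and volume per unit length of $u$.

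The \emph{deficit} of a profile $f$ is the function
\[
D_C(f)=\frac1{2\ell}\Bigl[\Bigl(\sqrt f-\ell\sqrt{1-(\cB f)^2}\Bigr)^2+\ell^2(h'-\cB f)^2\Bigr].
\]
It vanishes for $f=h$. It is continuous in $C$, and uniformly bounded when $C$ is bounded. The bracket is the squared distance from $(\sqrt f,\ell h')$ to a point on the circle of radius $\ell$ about the origin. By \eqref{eq:ode} it is at least $(\sqrt{\ell^2+f-h}-\ell)^2$. Hence, for some $c_C>0$,
\begin{equation}\label{eq:coercive}
D_C(f)\ge c_C\,(f-h_C)^2 .
\end{equation}

As in \cite{Rit}, we compare competitors through area minus a multiple of volume. Here the comparison is an identity.

\begin{lemma}\label{lem:identity}
Let $C\ge0$, and let $\Omega\subseteq\cZ$ be a cone with profile $f$.
\begin{enumerate}
\item[(i)] If $\tilde\Omega$ is a bounded perturbation of $\Omega$ with profile $\tilde f$, then
\[
A(\tilde\Omega)-A(\Omega)-\frac{|\tilde\Omega|-|\Omega|}{R_C}=-\frac14\iint\bigl(D_C(\tilde f)-D_C(f)\bigr).
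\]
\item[(ii)] If $f$ is periodic in $u$, with mean area $a$ and mean volume $v$ per unit length of $u$, then $a-v/R_C\le a(C)-v(C)/R_C$, with equality only if $f=h_C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expanding the squares gives
\[
\sqrt{f(1-(\cB f)^2)}+D_C(f)=\frac f{2\ell}+\frac\ell2(1+h'^2)-\ell h'\,\cB f .
\]
Multiply by $\chi(u)$, where $\chi\in C_c^\infty(\R)$, and integrate the last term by parts. Since $f$ is continuous and $f(\pm1,u)=1$, the boundary terms do not depend on $f$. By \eqref{eq:ode},
\[
\iint\chi\Bigl[\sqrt{f(1-(\cB f)^2)}-\frac f{2R}+D_C(f)\Bigr]=b_C\int\chi\,du+\frac12\iint\chi'\,\ell h'\log f,
\]
with $b_C$ independent of $f$. The function $\ell h'\log f$ is bounded, as $|\ell h'|\le|\zeta|/(2R)$ and $|\zeta|\le f\le1$.

For (i), subtract the identities for $\tilde f$ and $f$. Take $\chi(u)=\chi_0(u/n)$ with $\chi_0(0)=1$, and let $n\to\infty$. All integrands are bounded and vanish outside a fixed set of finite measure, so the claim follows.

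For (ii), choose $\chi$ whose translates by multiples of the period sum to $1$. The last integral then vanishes. Compare with the identity for $h_C$ and use \eqref{eq:coercive}.
\end{proof}

\begin{lemma}\label{lem:family}
The function $v$ is a decreasing bijection from $[0,\infty)$ onto $(0,\frac18]$, and $a(C)/v(C)\to\infty$ as $C\to\infty$. Moreover $a(C)^2\le2\lambda_*v(C)$, with equality exactly for $C=C_*$.
\end{lemma}

\begin{proof}
Write $t=t_C$ and $\lambda=1+Ce^{-t}$. Then $2t=C^2-1+2\lambda$ and $1\le\lambda\le2$. Direct integration gives
\[
a=R^3\bigl((1+C^2)t+2C\sinh t\bigr),\qquad 8v+1=4R^4\bigl((1+2C^2)t+C(3+C^2+C\cosh t)\sinh t\bigr).
\]
Using both expressions in \eqref{eq:R}, we find
\[
R^{-4}(8v+1-6Ra)=2(C^2-1)t+4C^2(C+\cosh t)\sinh t=R^{-2}(C^2-1+2C\sinh t),
\]
and the last bracket equals $R^{-2}-2\lambda$. Also $a=R+R^3(C^2-1)t$ and $(\lambda-1)R^{-2}=\lambda(\lambda+C^2-1)$. Therefore
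\begin{equation}\label{eq:av}
4v=3Ra-\lambda R^2,\qquad 2v-Ra=\tfrac12(Ra-\lambda R^2)=\tfrac14R^4\bigl((C^2-1)^2-2\lambda^2\bigr).
\end{equation}
Since $a\le\frac12$ and $R\to0$, we get $v\to0$ and $a/v\to\infty$. Also $v(0)=\frac18$.

If $v(C)=v(C')$, then Lemma~\ref{lem:identity}(ii), applied in both directions, gives $h_C=h_{C'}$. By \eqref{eq:ode} the function $h$ determines $R$, and then $h(0)=R^2(1+C)^2$ determines $C$. So the continuous function $v$ is injective, hence decreasing.

By Lemma~\ref{lem:identity}(ii), the function $a-v/R_C$ is largest at $C$. Thus $a'=v'/R$ for $C>0$, and
\[
\Bigl(\log\frac{a^2}v\Bigr)'=\frac{v'}{Rav}\,(2v-Ra).
\]
By \eqref{eq:av}, $2v-Ra$ is negative at $C=0$ and positive for large $C$. At a zero we have $C^2=1+\sqrt2\lambda$ and $2t=(2+\sqrt2)\lambda$, so the relation $(\lambda-1)^2e^{2t}=C^2$ becomes \eqref{eq:lambda}. That equation has only one solution in $[1,\infty)$, because the quotient of its left side by its right side is increasing. Hence the only zero is $C_*$, and it is the strict maximum point of $a^2/v$. There \eqref{eq:av} gives $a=\lambda_*R$ and $v=\lambda_*R^2/2$.
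\end{proof}

We shall also use the bounded cones $\Omega_{C,n}=\Omega_C\cap\{\rho<e^{2(n-|u|)}\}$, for real $n>0$. They agree with $\Omega_C$ in $\{|u|\le n\}$, and their non-empty $u$-fibres have length $2n-\log\rho$. Hence
\begin{equation}\label{eq:truncated}
A(\Omega_{C,n})\ge2n\,a(C),\qquad|\Omega_{C,n}|=2n\,v(C)+\eps_C,\qquad|\pi(\Omega_{C,n})|=n+\tfrac12,
\end{equation}
where $\eps_C$ does not depend on $n$ and tends to $0$ as $C\to\infty$.

\subsection{A sharp isoperimetric inequality}

\begin{theorem}\label{thm:sharp}
Every cone $\Omega$ with $|\Omega|$ and $|\pi(\Omega)|$ finite satisfies
\[
A(\Omega)^2\le4\lambda_*\,|\Omega|\,|\pi(\Omega)| .
\]
The same bound holds for $A(\Sigma)^2$ if $\Sigma\subseteq I^+(e)$ is a compact achronal spacelike $C^1$ surface and $\Omega=I^+(e)\cap I^-(\Sigma)$. In both statements the constant is optimal.
\end{theorem}

\begin{proof}
We average along boosts. Let $Q=\{(\rho,\zeta):|\zeta|<\rho\}$, let $\varpi\colon I^+(e)\to Q$ be the projection, and put
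\[
m(\rho,\zeta)=|\{u:(\rho,\zeta,u)\in\Omega\}| .
\]
The function $m$ is integrable and lower semicontinuous. The flows of $V_\pm$ map fibres of $\varpi$ to fibres by translations, so $m$ is non-increasing in the directions $(1,\pm1)$. Thus $\Omega^r=\varpi^{-1}\{m>r\}$ is a boost-invariant cone for each $r>0$. Let $a_r$ and $v_r$ be its area and volume per unit length of $u$. The values of $\rho$ on $\Omega^r$ form an interval $(0,\rho_r)$, and
\begin{equation}\label{eq:layers}
\int_0^\infty v_r\,dr=|\Omega|,\qquad\int_0^\infty\rho_r\,dr=\int_0^\infty\sup_\zeta m(\rho,\zeta)\,d\rho\le2|\pi(\Omega)| .
\end{equation}
As $\rho_r$ is non-increasing in $r$, it is finite. Dilate $\Omega^r$ by $\rho_r^{-1/2}$, so that it lies in $\cZ$. By Lemma~\ref{lem:identity}(ii), its area per unit length is at most that of the cone $\Omega_C$ with the same volume per unit length. Lemma~\ref{lem:family} then gives
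\begin{equation}\label{eq:slice}
a_r^2\le2\lambda_*v_r\rho_r .
\end{equation}

Next we bound $A(\Omega)$. Let $\mu_\pm=-N_\pm\one_\Omega$ on $I^+(e)$. Test $V_\pm\one_\Omega$ against $\varphi(\rho,\zeta)\chi_0(u/n)$, where the cut-offs $\chi_0(u/n)$ increase to $1$. The term containing $\chi_0'$ is $O(|\Omega|/n)$, so in the limit
\[
\varpi_*(e^{\pm u}\mu_\pm)=\tfrac14\sqrt\rho\,\kappa_\pm,\qquad\kappa_\pm=-(\partial_\rho\pm\partial_\zeta)m .
\]
In particular $m\in BV_{\rm loc}(Q)$. Apply \eqref{eq:amgm} to $e^{u}\mu_+$ and $e^{-u}\mu_-$ with constant rational $\beta$, push forward, and minimise the density over $\beta$. This yields
\[
A(\Omega)\le\mathcal A(m):=\frac14\int_Q\sqrt\rho\;d\sqrt{\kappa_+\kappa_-}\,.
\]
The coarea formula \cite[Theorem~3.40]{AFP} states that $Dm=\int D\one_{\{m>r\}}\,dr$ and $|Dm|=\int|D\one_{\{m>r\}}|\,dr$ as measures. It follows that $D\one_{\{m>r\}}=\frac{Dm}{|Dm|}\,|D\one_{\{m>r\}}|$ for almost every $r$. The integrand of $\mathcal A$ is positively $1$-homogeneous in $Dm$, so
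\[
\mathcal A(m)=\int_0^\infty\mathcal A(\one_{\{m>r\}})\,dr=\int_0^\infty a_r\,dr .
\]
The inequality now follows from \eqref{eq:layers}, \eqref{eq:slice} and the Cauchy--Schwarz inequality.

Let $\Sigma$ be as in the statement. Near a non-characteristic interior point, $X$ is transverse to $\Sigma$. One side of $\Sigma$ then lies in $I^-(\Sigma)$ and the other in $I^+(\Sigma)$, and these sets are disjoint by achronality. By \eqref{eq:smooth}, $A(\Sigma)\le A(\Omega)$.

Finally, by \eqref{eq:truncated} and Lemma~\ref{lem:family}, the quotient $A^2/(|\Omega|\,|\pi(\Omega)|)$ tends to $4\lambda_*$ along $\Omega_{C_*,n}$ as $n\to\infty$. For smooth surfaces, take the parts $\{|\zeta|\le1-1/n,\ |u|\le n\}$ of the lid of $\Omega_{C_*}$. Their areas are $2n(a(C_*)+o(1))$, and their pasts in $I^+(e)$ lie in $\Omega_{C_*,n}$.
\end{proof}

\subsection{Characterisation of the isoperimetric cones}

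\begin{theorem}\label{thm:main}
A cone $\Omega\subseteq\cZ$ is isoperimetric if and only if $\Omega=\Omega_C$ for some $C\ge0$. That is, either $\Omega=\cZ$, or the lid of $\Omega$ is $\delta_{R_C}(S_{(C,0)})\cap I^+(e)$ for some $C>0$. Every non-trivial volume-preserving bounded perturbation of $\Omega_C$ strictly decreases the area.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:identity}(i) and \eqref{eq:coercive}, a volume-preserving bounded perturbation of $\Omega_C$ satisfies
\[
A(\tilde\Omega)-A(\Omega_C)\le-\frac{c_C}4\iint(\tilde f-h_C)^2 .
\]
This proves that $\Omega_C$ is isoperimetric, and also the last assertion.

Conversely, let $\Omega$ be isoperimetric, with profile $f$. By Lemma~\ref{lem:identity}(i),
\begin{equation}\label{eq:minimal}
\iint\bigl(D_C(\tilde f)-D_C(f)\bigr)\ge0
\end{equation}
for every $C\ge0$ and every volume-preserving bounded perturbation. We use a cut-and-paste argument, of the kind that goes back to Morse's work on minimal geodesics \cite{Mor}. For $n\ge0$, put
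\[
\Omega^{(n)}=\Omega\cap\{\rho<e^{2(|u|-n)}\}=\Omega\cap\{x-|y|<e^{-n}\}.
\]
This is a cone that agrees with $\Omega$ in $\{|u|\ge n\}$. The volume of $\Omega\setminus\Omega^{(n)}$ is continuous in $n$, vanishes at $n=0$, and is positive for large $n$.

\smallskip
\emph{Step 1: the volume of $\Omega$ grows linearly in $u$.}
Fix $n_0$ with $\delta=|\Omega\setminus\Omega^{(n_0)}|>0$. By Lemma~\ref{lem:profile}, $A(\Omega^{(n)})-A(\Omega)\ge-n_0$ for $n\le n_0$. Let $\Theta=\Omega_{C,N}$ with $N=\delta/(4v(C))$. By \eqref{eq:truncated} and Lemma~\ref{lem:family}, we can take $C$ so large that $|\Theta|\le\delta$ and $A(\Theta)\ge n_0+1$.

Let $s\in\R$. By continuity, $\Omega^{(n)}\cup B_s\Theta$ is a volume-preserving perturbation of $\Omega$ for some $n\in[0,n_0]$. The last statement of Lemma~\ref{lem:profile} gives
\[
0\ge A(\Omega^{(n)}\cup B_s\Theta)-A(\Omega)=\bigl(A(\Omega^{(n)})-A(\Omega)\bigr)+A(\Theta)-A(\Omega^{(n)}\cap B_s\Theta).
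\]
So $A(\Omega^{(n)}\cap B_s\Theta)\ge1$, and Theorem~\ref{thm:sharp} yields $|\Omega\cap B_s\Theta|\ge c_0:=(4\lambda_*|\pi(\Theta)|)^{-1}$. Choose $L$ with $|\Theta\cap\{|u|\ge L\}|\le c_0/2$. Then $|\Omega\cap\{|u-s|<L\}|\ge c_0/2$ for every $s$. Hence $|\Omega\cap\{|u|<n\}|\ge c_1n$ for some $c_1>0$ and all large $n$.

\smallskip
\emph{Step 2: the deficit $D_C(f)$ is integrable for some $C$.}
Let $n\ge n_0$. The cone $\Omega^{(n)}\cup\Omega_{C,n}$ contains $\Omega$ when $C=0$, and $|\Omega_{C,n}|\to0$ as $C\to\infty$. So it is a volume-preserving bounded perturbation of $\Omega$ for some $C=C_n$. Its profile is
\[
f_n=\max\bigl\{|\zeta|,\ \min\{f,e^{2(|u|-n)}\},\ \min\{h_{C_n},e^{2(n-|u|)}\}\bigr\}.
\]
The set $Z_n=\{|\zeta|\le e^{-2||u|-n|}\}$ has measure at most $4$. Outside it, $f_n=h_{C_n}$ for $|u|<n$, and $f_n=f$ for $|u|>n$. The volume condition therefore reads $2n\,v(C_n)=|\Omega\cap\{|u|<n\}|+O(1)$. By Step~1 and Lemma~\ref{lem:family}, $C_n$ stays bounded as $n\to\infty$. Now \eqref{eq:minimal} gives
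\[
\iint_{\{|u|<n\}}D_{C_n}(f)\le\iint_{Z_n}D_{C_n}(f_n)=O(1).
\]
Let $C$ be a limit point of $(C_n)$, and write $h=h_C$ and $D=D_C$. By Fatou's lemma $\iint D(f)<\infty$. By \eqref{eq:coercive}, $f-h\in L^2$.

\smallskip
\emph{Step 3: $f(\cdot,u)\to h$ uniformly as $|u|\to\infty$.}
Suppose that $f(\zeta_j,u_j)\ge h(\zeta_j)+3\eps$, where $\eps>0$, $|u_j|\to\infty$ and $\zeta_j\to\zeta_0$. In the coordinates $(\rho,\zeta,u)$, the cone $B_{-u_j}\Omega$ contains $(h(\zeta_j)+2\eps,\zeta_j,0)$. The chronological relation is open, so for large $j$ this cone contains a fixed neighbourhood of $(h(\zeta_0)+\eps,\zeta_0,0)$. This contradicts $f-h\in L^2$. If instead $f(\zeta_j,u_j)\le h(\zeta_j)-3\eps$, the cones miss a fixed neighbourhood of $(h(\zeta_0)-\eps,\zeta_0,0)$, with the same contradiction.

\smallskip
\emph{Step 4: the deficit vanishes.}
Fix a small $\eps>0$, and take $n$ so large that $|f-h|<\eps$ for $|u|\ge n$. Let $\chi\colon\R\to[0,1]$ be smooth, with $|\chi'|\le2$, equal to $0$ for $|u|\le n$ and to $1$ for $|u|\ge n+1$. The function
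\[
\hat f=\min\bigl\{\max\{f,h-\eps\chi\},\,h+\eps\chi\bigr\}
\]
lies between $f$ and $h$. It equals $h$ for $|u|\le n$ and $f$ for $|u|\ge n+1$. Put $\Delta_n=\iint(f-\hat f)$. Since $f-h\in L^2$,
\[
|\Delta_n|\le\iint_{\{|u|\le n+1\}}|f-h|=o(\sqrt n).
\]
To restore the volume, fix $\psi\in C_c^\infty((-1,1)^2)$ with $\psi\ge0$ and $\iint\psi=1$, and set
\[
\tilde h=h+\frac{\Delta_n}n\,\psi\Bigl(\zeta,\frac un\Bigr),\qquad
\tilde f=\hat f+\tilde h-h=\min\bigl\{\max\{f,\tilde h-\eps\chi\},\,\tilde h+\eps\chi\bigr\}.
\]
For large $n$ we have $|\zeta|\le\tilde h\le1$. If $C>0$, this is because $|\zeta|<h<1$ on $(-1,1)$. If $C=0$, we use in addition that $\hat f\ge f$, so $\Delta_n\le0$. For small $\eps$ and large $n$, the functions $\tilde h\pm\eps\chi$ are positive and $|\cB(\tilde h\pm\eps\chi)|<1$. Hence $\tilde f$ is the profile of a cone in $\cZ$, which is a volume-preserving bounded perturbation of $\Omega$.

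As a function of $(f,\cB f)$, the deficit is smooth near $(h,h')$ and vanishes there to second order. On $\{|u|\le n\}$ we thus have $D(\tilde f)=D(\tilde h)=O(\Delta_n^2/n^2)$. At almost every point with $n<|u|<n+1$, either $D(\tilde f)=D(f)$ or $D(\tilde f)=D(h\pm\eps\chi)=O(\eps^2)$. So \eqref{eq:minimal} gives
\[
\iint_{\{|u|\le n\}}D(f)\le O(\Delta_n^2/n)+O(\eps^2),
\]
with constants independent of $n$ and $\eps$. Let $n\to\infty$ and then $\eps\to0$. We get $D(f)=0$ almost everywhere, and $f=h_C$ by \eqref{eq:coercive}.
\end{proof}

Lemmas~\ref{lem:identity}(ii) and~\ref{lem:family} also solve the problem in the quotient of $\cZ$ by any non-trivial boost, where areas and volumes are finite. For each volume there is exactly one maximiser, and these maximisers are again the cones $\Omega_C$.

\section{Characterisation of entire constant mean curvature surfaces}\label{sec:entire}

\subsection{Entire surfaces and their rulings}

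An \emph{entire surface} is a non-empty, achronal, embedded $C^2$ spacelike surface without boundary that is closed as a subset of $\heis$. Characteristic points are allowed a priori. We use the volume-preserving coordinates $(x,y,\eta)$ with $\eta=z+xy/2$. In them $X=\partial_x$, $Y=\partial_y+x\partial_\eta$ and $\alpha=d\eta-x\,dy$.

\begin{lemma}\label{lem:entire}
The entire surfaces are the graphs $x=f(y,\eta)$ with $f\in C^2(\R^2)$ and $|f_y+ff_\eta|<1$. They are acausal and have no characteristic points.
\end{lemma}

\begin{proof}
Let $\Sigma$ be entire and $E=I^-(\Sigma)$. By \eqref{eq:future}, every integral line of $X$ meets both $E$ and $I^+(\Sigma)$, and these sets are disjoint. By Lemma~\ref{lem:subgraph}, $E=\{x<f\}$ with $f$ finite and continuous. The surface $\Sigma$ lies in the graph of $f$. It is closed there, and it is open by invariance of domain, so it is the whole graph.

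Locally write $E=\{F<0\}$, with $F\in C^2$ and $dF\ne0$. Since $E$ is a past set, $N_\pm F\ge0$ on $\Sigma$. At a characteristic point both functions attain their minimum $0$ on $\Sigma$, and both $N_\pm$ are tangent. So $N_-N_+F=N_+N_-F=0$ there. As $[N_-,N_+]=2\partial_z$, this forces $dF=0$, a contradiction. Hence $X$ is nowhere tangent to $\Sigma$, and $f\in C^2$. The horizontal tangent line is spanned by $(f_y+ff_\eta)X+Y$, which gives the bound.

Conversely, on such a graph $N_\pm(x-f)=1\mp(f_y+ff_\eta)>0$. Future-directed causal curves can therefore only cross it from $\{x<f\}$ to $\{x>f\}$, and so meet it at most once.
\end{proof}

On such a graph,
\begin{equation}\label{eq:graph}
\tanh\phi=f_y+ff_\eta,\qquad k=(\partial_y+f\partial_\eta)\sinh\phi,\qquad d\sigma=\sqrt{1-(f_y+ff_\eta)^2}\,dy\,d\eta .
\end{equation}
Dilations and the time inversion reduce constant $k$ to $0$ or $1$. Let $\gamma(t)=(\cosh t,\sinh t,t/2)$, a horizontal curve with velocity $\sinh t\,X+\cosh t\,Y$. For a curve $p=(c,d,p_3)\colon\R\to\heis$, put $\theta=\alpha(\dot p)$.

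\begin{theorem}\label{thm:classification}
\begin{enumerate}
\item[(i)] The entire surfaces with $k=0$ are the images of the maps
\[
F(s,t)=\bigl(c(s)+m(s)t,\ t,\ s+\tfrac12c(s)t\bigr),
\]
where $c,m\in C^2(\R)$ and, at every $s$,
\begin{equation}\label{eq:adm0}
|m|<1,\qquad\text{and either}\quad\dot c^2<2\dot m\quad\text{or}\quad\dot c=\dot m=0 .
\end{equation}
The surface determines $c$ and $m$.
\item[(ii)] The entire surfaces with $k=1$ are the images $\Sigma_p$ of the maps $F(s,t)=p(s)*\gamma(t)$, where $p\colon\R\to\heis$ is a regular $C^2$ curve such that, at every $s$,
\begin{equation}\label{eq:adm1}
\text{either}\quad\dot d<-|\dot c|\ \text{ and }\ \theta>-\sqrt{\dot d^2-\dot c^2},\qquad\text{or}\quad\dot d=-|\dot c|\ \text{ and }\ \theta\ge0,
\end{equation}
and
\begin{equation}\label{eq:complete}
p_3-\tfrac12\bigl(cd+d\sqrt{1+d^2}+\arcsinh d\bigr)\longrightarrow\pm\infty\qquad\text{as }s\to\pm\infty .
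\end{equation}
\item[(iii)] Two surfaces $\Sigma_p$ and $\Sigma_{\tilde p}$ are related by an ambient isometry if and only if, up to reparametrisation, $\tilde p$ is the image of $p$ under a composition of left translations, maps $w\mapsto B_u(w)*(0,0,-u/2)$, and the map $(x,-y,-z)$.
\end{enumerate}
\end{theorem}

\begin{proof}
In cases (i) and (ii) respectively, the function $q=\alpha(\partial_sF)$ is
\begin{equation}\label{eq:q}
q=1+\dot c\,t+\tfrac12\dot m\,t^2,\qquad\qquad q=\theta+\dot c\sinh t-\dot d\cosh t .
\end{equation}
The alternative in \eqref{eq:adm0} says exactly that $q>0$ for all $t$. So does \eqref{eq:adm1} together with $\dot p\ne0$. We may use $(s,y)$ as parameters instead of $(s,t)$. Since $\partial_tF$ is horizontal and $\alpha=d\eta-x\,dy$, we then have
\begin{equation}\label{eq:lagrange}
\partial_s\eta=q,\qquad\partial_y\eta=x .
\end{equation}
The quantity $\eta(s,0)$ equals $s$ in case (i), and is the expression in \eqref{eq:complete} in case (ii).

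Let $\Sigma$ be the graph of $f$, with $k\in\{0,1\}$. Solve $\partial_y\eta=f(y,\eta)$ with $\eta(s,0)=s$. The solutions are global, because $|\partial_y^2\eta|<1$. They foliate the plane, they are $C^2$ in $(s,y)$, and $\partial_s\eta>0$. Their lifts to $\Sigma$ are horizontal curves, with $x(s,y)=f(y,\eta(s,y))$ of class $C^2$. By \eqref{eq:graph}, $\partial_yx=\tanh\phi$ and $\partial_y\sinh\phi=k$.

If $k=0$, this gives $x=c(s)+m(s)y$ with $c,m\in C^2$ and $|m|<1$. If $k=1$, it gives
\[
\sinh\phi=y-d(s),\qquad x=c(s)+\sqrt{1+(y-d(s))^2},
\]
so each curve is $p(s)*\gamma(t)$ with $t=\phi$. The difference $x(s,1)-x(s,0)$ is a smooth function of $d$ with non-zero derivative. Hence $d$ is $C^2$, and then so are $c$ and $p_3$. In both cases the stated conditions follow from $\partial_s\eta>0$ and $\eta(s,0)=s$.

Conversely, suppose that the conditions hold. For fixed $s\neq0$, the function $G(y)=|\eta(s,y)-\eta(0,y)|$ is positive and $|G''|\le2$. Thus $0\le G+G'r+r^2$ for all $r$, so $G'^2\le4G$ (Glaeser's inequality), and $\sqrt G$ is $1$-Lipschitz. Since $G(0)\to\infty$ as $|s|\to\infty$, the same holds at every $y$. So $s\mapsto\eta(s,y)$ is onto $\R$ for every $y$. By \eqref{eq:lagrange}, $(s,y)\mapsto(y,\eta)$ is a $C^2$ diffeomorphism of $\R^2$. The image of $F$ is then a $C^2$ graph over $\R^2$, ruled by horizontal spacelike curves of curvature $k$, and Lemma~\ref{lem:entire} applies.

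For (iii), the curve $p$ is recovered as the image of the map $w\mapsto w*\gamma(\phi(w))^{-1}$ on $\Sigma_p$. Time-inverting isometries change the sign of $k$, so they do not occur. The other generators act on $p$ as stated, because $B_u\gamma(t)=(0,0,-u/2)*\gamma(t+u)$ and the automorphism $(x,-y,-z)$ sends $\gamma(t)$ to $\gamma(-t)$.
\end{proof}

The boost-symmetric surface $S_{(c_0,d_0)}$ of \cite{BPZ} corresponds to the curve
\begin{equation}\label{eq:symmetric}
p(s)=B_{-s}\bigl(c_0,d_0,\tfrac12(s+d_0)\bigr),\qquad\text{for which}\quad\theta=\tfrac12(1+c_0^2-d_0^2).
\end{equation}
This curve satisfies \eqref{eq:adm1} exactly when $c_0\ge|d_0|$. In that case $q\ge\frac12$, so \eqref{eq:complete} holds too. These are the regular acausal surfaces found in \cite{BPZ}.

\subsection{Stable surfaces}

For $\psi\in C_c^1(\R^2)$, let $\mathcal Q(\psi)$ be minus the second derivative at $\eps=0$ of the area of the graph of $f+\eps\psi$ over the support of $\psi$. This variation preserves volume exactly when $\iint\psi\,dy\,d\eta=0$. An entire surface of constant mean curvature is \emph{stable} if $\mathcal Q(\psi)\ge0$ for all such $\psi$.

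\begin{theorem}\label{thm:stable}
An entire surface with $k=0$ is stable if and only if it is a vertical plane. The surface $\Sigma_p$ is stable if and only if $\theta\ge0$ everywhere.
\end{theorem}

\begin{proof}
The variation changes $f_y+ff_\eta$ by $\eps(\psi_y+(f\psi)_\eta)+\eps^2\psi\psi_\eta$. Differentiating the area element in \eqref{eq:graph} twice and integrating by parts in $\eta$, we get
\[
\mathcal Q(\psi)=\iint\Bigl[\cosh^3\!\phi\,\bigl(\psi_y+(f\psi)_\eta\bigr)^2-(\sinh\phi)_\eta\,\psi^2\Bigr]dy\,d\eta .
\]
Pass to the parameters $(s,y)$ and put $W=q\psi$. By \eqref{eq:lagrange}, $f_\eta=\partial_yq/q$, so
\begin{equation}\label{eq:second}
\mathcal Q=\iint\Bigl[\cosh^3\!\phi\,\frac{W_y^2}q-\partial_s(\sinh\phi)\frac{W^2}{q^2}\Bigr]ds\,dy .
\end{equation}
The volume condition becomes $\iint W\,ds\,dy=0$. If $k=0$, then $\tanh\phi=m(s)$, and
\begin{equation}\label{eq:second0}
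\mathcal Q=\iint(1-m^2)^{-3/2}\Bigl[\frac{W_t^2}q-\dot m\frac{W^2}{q^2}\Bigr]ds\,dt .
\end{equation}
If $k=1$, then $\partial_s\sinh\phi=-\dot d$ in \eqref{eq:second}. Return to the parameters $(s,t)$ and put $U=W\cosh t$. The integrand becomes
\[
\frac{(U_t-U\tanh t)^2}q+\frac{\dot d\,U^2}{q^2\cosh t}.
\]
Integrate the mixed term by parts and use $q-q_t\tanh t=\theta-\dot d/\cosh t$, which follows from \eqref{eq:q}. The result is
\begin{equation}\label{eq:second1}
\mathcal Q=\iint\Bigl[\frac{U_t^2}q+\theta\frac{U^2}{q^2}\Bigr]ds\,dt,
\end{equation}
with volume condition $\iint U\,ds\,dt=0$. So the surface is stable if $\dot m\equiv0$, respectively $\theta\ge0$. By \eqref{eq:adm0}, $\dot m\equiv0$ means that the surface is a vertical plane $x=c+my$.

Otherwise $\dot m(s_0)>0$, respectively $\theta(s_0)<0$, for some $s_0$. By \eqref{eq:adm0} and \eqref{eq:adm1}, $q(s_0,\cdot)$ has a positive lower bound. Take the function $\chi_0(t/n)$, where $\chi_0\in C_c^\infty(\R)$ equals $1$ on $[-1,1]$, in the $t$-integral of \eqref{eq:second0} or \eqref{eq:second1} at $s_0$. The first term is $O(1/n)$, and the second is at most a negative constant. Fix $n$ so that the integral is negative. It stays negative for $s$ near $s_0$. Multiplying by a non-zero function of $s$ with mean zero, supported near $s_0$, gives a volume-preserving variation with $\mathcal Q<0$.
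\end{proof}

\subsection{Maximising surfaces}

Let $\Sigma$ be entire and $E=I^-(\Sigma)$. Consider past sets $E'$ with $E\triangle E'$ bounded, and let $O$ be an open ball containing the closure of $E\triangle E'$. We call $\Sigma$ \emph{maximising} if $\sigma_{E'}(O)\le\sigma_E(O)$ whenever $|E'\cap O|=|E\cap O|$. A maximising surface of constant mean curvature is stable.

We use the coordinates $x_\pm=x\pm y$ and $\xi=4z+x^2-y^2$. In them $4\alpha=d\xi-2x_-\,dx_+$, and
\[
(x_+,x_-,\xi)*(x_+',x_-',\xi')=(x_++x_+',\ x_-+x_-',\ \xi+\xi'+2x_-x_+').
\]

\begin{theorem}\label{thm:calibration}
Let $\Sigma$ be a spacelike vertical plane, or an entire surface $\Sigma_p$ with
\begin{equation}\label{eq:twopoint}
\xi\bigl(p(s)^{-1}*p(s')\bigr)\ge0\qquad\text{for all }s<s'.
\end{equation}
Then, for all $E'$ and $O$ as above,
\[
\sigma_{E'}(O)-k\,|E'\cap O|\le\sigma_E(O)-k\,|E\cap O|,
\]
with equality only if $E'=E$. In particular, $\Sigma$ is maximising.
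\end{theorem}

\begin{proof}
We first extend the rulings of $\Sigma_p$ that meet $\overline O$ to a foliation of $\heis$ by left translates of $\gamma$. Let their parameters lie in $[s_0,s_1]$. The open octant $K=\{x_+<0<x_-,\ \xi<0\}$ satisfies $K*K\subseteq K$. Let $P$ consist of the arc $p([s_0,s_1])$ and the points $p_j$ with $(x_+,x_-,\xi)=(-j,-j,0)$, for all integers $j>|x_+(p(s_1))|$. The set $\mathcal D=P*K$ is open, and $\overline{\mathcal D}*K\subseteq\mathcal D$.

The arc lies in $\overline{\mathcal D}$, since $e\in\overline K$. By \eqref{eq:adm1}, $x_+$ is non-increasing along $p$. So a point $p(s')$ of the arc lies neither in $p_j*K$ nor in $p(s)*K$ with $s\ge s'$. By \eqref{eq:twopoint}, it does not lie in $p(s)*K$ with $s<s'$. Hence the arc lies in $\partial\mathcal D$.

For $w=(x_+,x_-,\xi)$ and $r>0$ we have
\begin{align}
w*\gamma(t)^{-1}&=\bigl(x_+-e^t,\ x_--e^{-t},\ \xi+1-2t-2x_-e^t\bigr),\label{eq:back}\\
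\gamma(t)*\gamma(t+r)^{-1}&=\bigl(e^t(1-e^r),\ e^{-t}(1-e^{-r}),\ 2-2r-2e^r\bigr)\in K.\label{eq:increment}
\end{align}
Choose $j$ with $x_-(p_j^{-1}*w)>0$. Then \eqref{eq:back}, applied to $p_j^{-1}*w$, shows that $w*\gamma(t)^{-1}\in\mathcal D$ for large $t$. On the other hand, suppose that $t<0$ and $w*\gamma(t)^{-1}\in o*K$ with $o\in P$. Then $x_+(o)>x_+-1$, which confines $o$ to a compact part of $P$, and $x_-(o)<x_--e^{-t}$. So $t$ is bounded below.

By \eqref{eq:increment}, there is therefore a unique $t=\phi(w)$ with $w*\gamma(t)^{-1}\in\partial\mathcal D$. The curves $o*\gamma$ with $o\in\partial\mathcal D$ partition $\heis$, and $\phi(o*\gamma(t))=t$. On $\Sigma\cap O$, this $\phi$ is the function of \eqref{eq:Tnu}.

The sets $\{\phi<t\}=\mathcal D*\gamma(t)$ and $\{\phi>t\}=(\heis\setminus\overline{\mathcal D})*\gamma(t)$ are open, so $\phi$ is continuous. For $w,w'$ in a compact set and $t=\phi(w)$,
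\[
\gamma(t)*w^{-1}*w'*\gamma(t+r)^{-1}=r\,(-e^t,e^{-t},-4)+O\bigl(r^2+|w-w'|\bigr).
\]
This lies in $K$ when $r=M|w-w'|$, with $M$ large and $|w-w'|>0$ small. Then $w'*\gamma(t+r)^{-1}\in\mathcal D$, so $\phi(w')\le\phi(w)+M|w-w'|$. Thus $\phi$ is locally Lipschitz.

For a vertical plane, extend $\phi$ as a constant. In both cases define $T$ and $\nu$ on $\heis$ by \eqref{eq:Tnu}. Then $\dv\nu=T\phi=k$ almost everywhere. The function $\chi=\one_{E'}-\one_E$ has compact support in $O$, and $N_\pm\chi=\mu_\pm^E-\mu_\pm^{E'}$. Integrating by parts and using \eqref{eq:smooth} and \eqref{eq:amgm}, we obtain
\[
k\int\chi=\int\chi\dv\nu=\frac12\int_O\bigl(e^\phi d\mu_+^{E'}+e^{-\phi}d\mu_-^{E'}\bigr)-\sigma_E(O)\ge\sigma_{E'}(O)-\sigma_E(O).
\]

If equality holds, then $e^\phi\mu_+^{E'}=e^{-\phi}\mu_-^{E'}$ in $O$, so $T\chi=0$. Let $\chi_\eps$ be mollifications of $\chi$. For a locally Lipschitz field $T$ and bounded $\chi$, the commutator lemma \cite[Lemma~II.1]{DL} states that $T\chi_\eps-(T\chi)_\eps\to0$ in $L^1_{\rm loc}$. Hence, for every locally Lipschitz $\beta$,
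\[
\int|\chi|\dv(\beta T)=-\lim_{\eps\to0}\int\beta\,T|\chi_\eps|=0 .
\]
Take $\beta=y$ for a plane, and $\beta=e^{M\phi}$ with $M>\|\dv T\|_{L^\infty(O)}$ for $\Sigma_p$. Then $\dv(\beta T)>0$ almost everywhere in $O$, so $\chi=0$ almost everywhere. Finally, if $w\in E$, the non-empty open set $E\cap I^+(w)$ meets $E'$, so $w\in E'$. By symmetry, $E=E'$.
\end{proof}

\begin{corollary}
\begin{enumerate}
\item[(i)] An entire surface with $k=0$ is maximising if and only if it is a vertical plane.
\item[(ii)] Every surface $S_{(c_0,d_0)}$ with $c_0\ge|d_0|$ is maximising. This includes the family \eqref{eq:SC}.
\item[(iii)] Let $(c,d)\colon\R\to\R^2$ be any $C^2$ curve with $\dot d\le-|\dot c|$. Every $C^2$ lift $p$ of it with $\theta\ge1+2|d\dot d|$ defines a maximising entire surface $\Sigma_p$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) follows from Theorems~\ref{thm:stable} and~\ref{thm:calibration}. For the other parts, the left invariance of $\alpha$ gives
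\[
\xi\bigl(p(s)^{-1}*p(s')\bigr)=\int_s^{s'}\Bigl[4\theta(r)+2\bigl(x_-(r)-x_-(s)\bigr)\dot x_+(r)\Bigr]dr,\qquad x_\pm=c\pm d .
\]
For the curve \eqref{eq:symmetric}, this equals $2(s'-s)+2(c_0^2-d_0^2)(1-e^{s-s'})>0$, which proves (ii).

In (iii) we have $q\ge\theta\ge1$, so \eqref{eq:adm1} and \eqref{eq:complete} hold. The functions $x_\pm$ are monotone, and the product of their increments has absolute value at most $(d(s')-d(s))^2$. As $d$ is monotone, this square is at most $4\int_s^{s'}|d\dot d|$. The integral above is therefore at least $\int_s^{s'}(4\theta-8|d\dot d|)>0$.
\end{proof}

For an isometric copy of $S_{(c_0,d_0)}$, the plane curve of centres is a point, a null half-line or a hyperbola. By Theorem~\ref{thm:classification}(iii), every other choice of curve in part (iii) gives a maximising surface outside the boost-symmetric list.

\end{document}
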